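\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.5in,10in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the bifurcation and persistence of stationary fronts in two coupled inhomogeneous sine-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stationary fronts of two coupled sine-Gordon equations whose potential is scaled by a hat-shaped function of space. Brooks, Derks and Lloyd found a pitchfork bifurcation of fronts when the hat is piecewise constant, and used geometric singular perturbation theory to show that transverse fronts survive when it is smoothed. We give short proofs of both results. Persistence is a regular perturbation problem once the inhomogeneity is viewed as a parameter in $L^1$, so no fast-slow system is needed. The pitchfork follows from the implicit function theorem, with the squared amplitude as parameter. By completing a square we also show that it is supercritical for every width of the hat, a sign which the original proof leaves unchecked.
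\end{abstract}

\section{Introduction}

This paper concerns the pair of wave equations
\begin{equation}\label{wave}
\begin{split}
\theta_{xx}-\theta_{tt}&=(1-d\rho(x))\sin\theta-\alpha\sin(\theta-\psi),\\
\psi_{xx}-\psi_{tt}&=(1-d\rho(x))\sin\psi-\alpha\sin(\psi-\theta),
\end{split}
\end{equation}
with coupling $\alpha>0$ and an inhomogeneity $\rho$ of strength $d>0$. In the variables $u=(\theta+\psi)/2$ and $v=(\theta-\psi)/2$, a stationary \emph{front} is a solution of
\begin{equation}\label{bvp}
\begin{gathered}
u''=(1-d\rho)\sin u\cos v,\qquad v''=(1-d\rho)\sin v\cos u-\alpha\sin2v,\\
(u,v)(-\infty)=(0,0),\qquad (u,v)(+\infty)=(2\pi,0).
\end{gathered}
\end{equation}
Solutions have locally absolutely continuous derivatives and satisfy the equations almost everywhere. They are smooth if $\rho$ is.

Fix $\Delta>0$ and let $\rho_0$ be the indicator function of $(-\Delta,\Delta)$. We are interested in $\rho_0$ and in its smooth approximations
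\begin{equation}\label{hats}
\hat\rho_\delta(x)=\frac12\Big(\tanh\frac{\Delta+x}{\delta}+\tanh\frac{\Delta-x}{\delta}\Big),
\qquad
\rho_\delta(x)=\frac{A}{1+b\cosh(\gamma x/\delta)},
\end{equation}
where $\delta>0$ is small,
\[
A=\frac{3(1+\mu)}{3+2\mu},\qquad b=\frac{\sqrt{\mu(3+4\mu)}}{3+2\mu},\qquad \gamma=\sqrt{2(1+\mu)},
\]
and $\mu>0$ is fixed by $\rho_\delta(\pm\Delta)=1/2$. These are the profiles of \cite{BDL}, where $\mu$ is written $\epsilon(\Delta/\delta)$.

The homogeneous version of \eqref{wave} was used by Braun, Kivshar and Kosevich \cite{BKK} to model parallel chains of adatoms. Fronts with $v=0$ and $\rho=\rho_0$, and their linearisations, were analysed by Derks \emph{et al.}\ \cite{DDKS}. Brooks, Derks and Lloyd \cite{BDL} then treated fronts with $v\ne0$. Their main existence result has two parts. For $d=1$ and $\rho=\rho_0$, such fronts are created in a pitchfork bifurcation \cite[Theorem 2]{BDL}. For any $d>0$, a transverse front for $\rho_0$ with $u'(\pm\Delta)\neq0$ and $v'(\pm\Delta)\ne0$ persists for $\rho_\delta$ \cite[Theorem 3]{BDL}. The first part is obtained by Lyapunov--Schmidt reduction. For the second they follow Goh and Scheel \cite{GS} in adjoining a differential equation for $\rho$, and track invariant manifolds of the resulting six dimensional fast-slow system using Fenichel's theory.

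We prove both parts from the implicit function theorem and standard linear theory. For persistence, the point is that $\rho_\delta\to\rho_0$ in $L^1$, although not uniformly, and that the integral form of \eqref{bvp} is affine in $\rho\in L^1$. It is noted in \cite{BDL} that the implicit function theorem covers fronts with $v=0$, the obstacle for $v\neq0$ being the invertibility of a coupled linearisation. That invertibility follows from the transversality hypothesis. This link is classical and we take it from Palmer \cite{Pal}. See also P\"otzsche \cite{Pot} for continuation of bounded solutions by this method, and \cite{PS} for Fredholm theory with discontinuous coefficients.

For the bifurcation we divide the second equation by the amplitude of $v$, as Crandall and Rabinowitz do \cite{CR}. We use the square of the amplitude as parameter, as is usual under a reflection symmetry \cite{GoSc}. The statement in \cite{BDL} requires a certain coefficient $K$ to be positive, and the evidence given there for this is numerical. We prove it by completing a square in the manner of Bogomolny \cite{Bog}.

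Section~\ref{s:bif} treats the bifurcation and Section~\ref{s:pers} persistence. The two proofs are independent, and neither relies on a result of \cite{BDL} or \cite{DDKS}. Section~\ref{s:disc} discusses their scope.

\section{The pitchfork bifurcation when $d=1$}\label{s:bif}

Throughout this section $d=1$. We first write down the front and the eigenfunction found in \cite{DDKS}, in a form that is easy to check. Let $\varphi\in(0,\pi/2)$ be the solution of $\varphi=\Delta\cos\varphi$, and define $x^*$ by $\tanh(\Delta-x^*)=\sin\varphi$. Put $T=\tanh(x-x^*)$ and $S=\sech(x-x^*)$, so that
\[
T'=S^2=1-T^2,\qquad S'=-ST,\qquad T(\Delta)=\sin\varphi,\qquad S(\Delta)=\cos\varphi .
\]
Define
\[
u_0(x)=\begin{cases}\pi+2x\cos\varphi,&0\le x\le\Delta,\\
\pi+2\arcsin T=4\arctan e^{x-x^*},&x\ge\Delta,\end{cases}
\qquad u_0(-x)=2\pi-u_0(x).
\]
For $x\ge\Delta$ we have $u_0'=2S$, $\sin u_0=-2ST$ and $\cos u_0=T^2-S^2$. Thus $u_0$ is $C^1$, and $(u_0,0)$ is a front for $\rho_0$ and every $\alpha$. Set
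\[
\chi=1-\rho_0,\qquad Q=\chi\cos u_0,\qquad L=-\partial_x^2+Q:\ H^2(\R)\to L^2(\R).
\]

Let $\alpha^*\in(0,1/2)$ be any root of
\begin{equation}\label{locus}
k\tan(k\Delta)=\sin\varphi-\frac{\lambda}{\sin\varphi+\kappa},
\qquad \lambda=2\alpha^*,\quad k=\sqrt\lambda,\quad\kappa=\sqrt{1-\lambda}.
\end{equation}
This is the bifurcation locus of \cite[Theorem 1, Case 1]{BDL}, whose parameter is $h=2\cos^2\varphi$. A root always exists: on $0<k<\min\{1,\pi/(2\Delta)\}$ the left side minus the right side is negative near the lower end and positive near the upper end. Define the even function $\Psi$ by
\[
\Psi(x)=\begin{cases}\Psi(\Delta)\cos(kx)/\cos(k\Delta),&0\le x<\Delta,\\ (T+\kappa)E,&x\ge\Delta,\end{cases}
\qquad E=Re^{-\kappa(x-x^*)},
\]
with $R>0$ chosen so that $\|\Psi\|_{L^2}=1$.

\begin{theorem}\label{t:bif}
Let $d=1$ and $\Delta>0$, and let $\alpha^*$ satisfy \eqref{locus}. The equation $LV=\frac12\chi\Psi^2\sin u_0$ has a unique solution $V\in H^2$, and
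\begin{equation}\label{K}
K:=\frac43\alpha^*\int_0^\infty\Psi^4\,dx-\int_\Delta^\infty\Big(V\Psi^2\sin u_0+\frac16\Psi^4\cos u_0\Big)dx>0 .
\end{equation}
There are $r,\epsilon_0>0$ such that, for $|\alpha-\alpha^*|<\epsilon_0^2$, the fronts with $\|u-u_0\|_{H^2}+\|v\|_{H^2}<r$ are as follows.
\begin{itemize}
\item[(a)] Let $\rho=\rho_0$. For $\alpha\le\alpha^*$ there is only $(u_0,0)$. For $\alpha=\alpha^*+\epsilon^2$ with $\epsilon\neq0$ there are exactly two others, $(u(\epsilon),\pm v(\epsilon))$. They form a smooth curve through $(u_0,0)$, and in $H^2$
\[
u(\epsilon)=u_0+\epsilon^2c^2V+\mathcal O(\epsilon^4),\qquad
v(\epsilon)=\epsilon c\Psi+\mathcal O(\epsilon^3),\qquad c=K^{-1/2}.
\]
\item[(b)] Let $\|\rho-\rho_0\|_{L^2}$ be sufficiently small. There are a front $(u_\rho,0)$ and a number $\alpha_\rho$, within $\mathcal O(\|\rho-\rho_0\|_{L^2})$ of $(u_0,0)$ and $\alpha^*$, with the following property. For $\alpha\le\alpha_\rho$ there is only $(u_\rho,0)$. For $\alpha>\alpha_\rho$ there are exactly two others, $(u,\pm v)$, and they tend to $(u_\rho,0)$ as $\alpha\downarrow\alpha_\rho$.
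\end{itemize}
\end{theorem}

Part (a) gives \cite[Theorem 2]{BDL}, where $V$ is called $V_{21}$. We prove two lemmas, on $L$ and on the sign of $K$, and then construct the branch. Brackets $\langle\cdot,\cdot\rangle$ and orthogonal complements refer to $L^2(\R)$.

\subsection{The linearisation}

\begin{lemma}\label{l:lin}
The operator $L$ is invertible. The kernel of $L-\lambda$ is spanned by $\Psi$, and $L-\lambda$ is an isomorphism from $H^2\cap\Psi^\perp$ onto $\Psi^\perp$.
\end{lemma}

\begin{proof}
Since $Q$ is bounded and tends to $1$ at $\pm\infty$, the operator $L$ is self-adjoint with essential spectrum $[1,\infty)$. It therefore suffices to find the two kernels. For $z\in H^2$, integration by parts gives
\[
\int_0^\infty(z'^2+Qz^2)\,dx=\int_0^\Delta z'^2\,dx+z(\Delta)^2\sin\varphi+\int_\Delta^\infty(z'+Tz)^2\,dx .
\]
This is positive unless $z=0$ on $[0,\infty)$. As $Q$ is even, $\langle Lz,z\rangle>0$ for $z\neq0$, so $L$ is injective.

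For $x>\Delta$, differentiation gives
\begin{equation}\label{dPsi}
\Psi'=\lambda E-T\Psi,\qquad \Psi''=(T^2-S^2-\lambda)\Psi .
\end{equation}
For $|x|<\Delta$ we have $\Psi''=-\lambda\Psi$. The two sides of \eqref{locus} are the one-sided values of $-\Psi'/\Psi$ at $\Delta$. Hence $\Psi\in H^2$ and $L\Psi=\lambda\Psi$. Any other element of the kernel has constant, hence zero, Wronskian with $\Psi$, and so is a multiple of $\Psi$.
\end{proof}

\subsection{The direction of the bifurcation}

\begin{lemma}\label{l:K}
The number $K$ is positive.
\end{lemma}

\begin{proof}
Put $Y=2V$. Since $LY=\chi\Psi^2\sin u_0$ is odd, so is $Y$. Multiplying this equation by $Y$, and $L\Psi=\lambda\Psi$ by $\Psi^3$, we obtain
\[
\int_0^\infty(Y'^2+QY^2)=\int_\Delta^\infty Y\Psi^2\sin u_0,\qquad
\int_0^\infty Q\Psi^4=\int_0^\infty(\lambda\Psi^4-3\Psi^2\Psi'^2).
\]
These turn the definition of $K$ into
\[
2K=\int_0^\infty J\,dx,\qquad J=Y'^2+QY^2-2\chi Y\Psi^2\sin u_0+\Psi^2(\Psi'^2+\lambda\Psi^2).
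\]
On $(0,\Delta)$ we have $J\ge Y'^2$. As $Y(0)=0$, this interval contributes at least $Y(\Delta)^2/\Delta$.

On $(\Delta,\infty)$, \eqref{dPsi} and $\lambda+\kappa^2=1$ give $\Psi'^2+\lambda\Psi^2=T^2\Psi^2+\lambda S^2E^2$, so that
\[
J=Y'^2+(T^2-S^2)Y^2+4ST\Psi^2Y+T^2\Psi^4+\lambda S^2E^2\Psi^2 .
\]
Define
\[
P=\tfrac12(\Psi^2+\lambda E^2),\qquad B=T(Y^2+P^2)+2SPY .
\]
By \eqref{dPsi}, $P'=T(\lambda E^2-\Psi^2)=2T(P-\Psi^2)$, and therefore
\[
B'=S^2(Y^2+P^2)+2TYY'+T^2(\lambda^2E^4-\Psi^4)+2SPY'+2STPY-4ST\Psi^2Y .
\]
Adding the expressions for $J$ and $B'$ yields
\begin{equation}\label{squares}
J+B'=(Y'+TY+SP)^2+\lambda S^2E^2\Psi^2+\lambda^2T^2E^4>0 .
\end{equation}
Since $B$ vanishes at infinity, $\int_\Delta^\infty J>B(\Delta)$. With $Y$ and $P$ evaluated at $\Delta$, we conclude that
\[
2K>\Big(\frac1\Delta+\sin\varphi\Big)Y^2+2\cos\varphi\,PY+\sin\varphi\,P^2 .
\]
This quadratic form is positive definite, because $\Delta^{-1}\sin\varphi=\varphi^{-1}\tan\varphi\,\cos^2\varphi>\cos^2\varphi$.
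\end{proof}

\subsection{The bifurcating branch}

\begin{proof}[Proof of Theorem~\ref{t:bif}]
Write $u=u_0+U$ and $v=sy$ with $\langle y,\Psi\rangle=1$, and put $\sigma=s^2$. For $s\ne0$, problem \eqref{bvp} becomes
\[
F(U,y,\alpha;\sigma,\rho):=
\begin{pmatrix}
-U''+(1-\rho)\sin(u_0+U)\cos(\sqrt\sigma y)-\chi\sin u_0\\[4pt]
-y''+(1-\rho)\cos(u_0+U)\dfrac{\sin(\sqrt\sigma y)}{\sqrt\sigma}-\alpha\dfrac{\sin(2\sqrt\sigma y)}{\sqrt\sigma}\\[8pt]
\langle y,\Psi\rangle-1
\end{pmatrix}=0 .
\]
The expressions containing $\sqrt\sigma$ are entire power series in $(\sigma,y)$, so they make sense for all real $\sigma$. The Banach algebra $H^2$ contains $\sin u_0$ and $\cos u_0-1$, and multiplication $L^2\times H^2\to L^2$ is bounded. Hence $F$ is a smooth map from $(H^2\times H^2\times\R)\times(\R\times L^2)$ to $L^2\times L^2\times\R$.

The map $F$ vanishes at $(0,\Psi,\alpha^*;0,\rho_0)$. Its derivative there with respect to $(U,y,\alpha)$ is
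\[
(\dot U,\dot y,\dot\alpha)\mapsto\big(L\dot U,\ (L-\lambda)\dot y-2\dot\alpha\Psi-\chi\dot U\Psi\sin u_0,\ \langle\dot y,\Psi\rangle\big).
\]
This is invertible by Lemma~\ref{l:lin}: the first component determines $\dot U$, the inner product of the second with $\Psi$ determines $\dot\alpha$, and the remaining equations determine $\dot y$. By the implicit function theorem, the nearby zeros of $F$ form the graph of a smooth function $(U,y,\alpha)(\sigma,\rho)$.

Differentiating $F=0$ with respect to $\sigma$ at $(0,\rho_0)$ gives $U_\sigma=V$ and
\[
(L-\lambda)y_\sigma-2\alpha_\sigma\Psi-\chi V\Psi\sin u_0-\tfrac16Q\Psi^3+\tfrac43\alpha^*\Psi^3=0 .
\]
Take the inner product with $\Psi$. The integrands are even, so $\alpha_\sigma=K$, which is positive by Lemma~\ref{l:K}. We can thus solve locally for $\sigma$ as a smooth function of $(\alpha,\rho)$, and it has the sign of $\alpha-\alpha_\rho$, where $\alpha_\rho:=\alpha(0,\rho)$. For $\alpha>\alpha_\rho$, the choices $s=\pm\sqrt\sigma$ give two fronts. For $\rho=\rho_0$ and $\alpha=\alpha^*+\epsilon^2$ we have $\sigma=\epsilon^2q(\epsilon^2)$, with $q$ smooth and $q(0)=1/K$. Taking $s=\epsilon\sqrt{q(\epsilon^2)}$ gives the curve and the expansions in (a).

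It remains to exclude other fronts. Consider one for which $\|u-u_0\|_{H^2}+\|v\|_{H^2}$, $|\alpha-\alpha^*|$ and $\|\rho-\rho_0\|_{L^2}$ are all less than a small $r$. If $v=0$, then $U=u-u_0$ solves the first equation of $F=0$ with $\sigma=0$. Since $L$ is invertible, the only small solution of that equation is $U(0,\rho)$, so $u=u_\rho:=u_0+U(0,\rho)$. If $v\ne0$, write its equation, with $\sinc t=(\sin t)/t$, as
\[
(L-\lambda)v=\big[\chi(\cos u_0-\cos u\sinc v)+(2\alpha\sinc2v-\lambda)+(\rho-\rho_0)\cos u\sinc v\big]v .
\]
The first two terms in the bracket are $\mathcal O(r)$ in $L^\infty$, and the third is $\mathcal O(r)$ in $L^2$. With $s=\langle v,\Psi\rangle$, Lemma~\ref{l:lin} gives $\|v-s\Psi\|_{H^2}\le Cr\|v\|_{H^2}$. For small $r$ this forces $s\ne0$ and $v/s=\Psi+\mathcal O(r)$. Hence $(u-u_0,v/s,\alpha;s^2,\rho)$ lies on the graph found above. Having fixed $r$, we take $\epsilon_0$ and $\|\rho-\rho_0\|_{L^2}$ so small that the fronts constructed lie within distance $r$ of $(u_0,0)$.
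\end{proof}

\begin{remark}
No formula for $V$ was needed, but there is an elementary one. For $x>\Delta$ we have $L=(-\partial_x+T)(\partial_x+T)$ and $\big(E^2(T+\kappa^{-1})\big)'=-2P$. It follows that $V=S\big(C+\frac14E^2(T+\kappa^{-1})\big)$ there. As $V$ is linear on $[0,\Delta]$, the constant $C$ is fixed by $V(\Delta)=\Delta V'(\Delta)$.
\end{remark}

\section{Persistence under smoothing of the inhomogeneity}\label{s:pers}

Now let $\alpha,d,\Delta>0$ be arbitrary. With $w=(u,v)$, write the equations in \eqref{bvp} as
\[
w''=f(w,\rho):=(1-d\rho)g(w)-\alpha(0,\sin2v),\qquad g(w)=(\sin u\cos v,\ \sin v\cos u).
\]
For $\rho=\rho_0$ and $|x|>\Delta$, this is an autonomous system for $(w,w')\in\R^4$. Take the unstable manifold of the equilibrium $w=(0,0)$ at $x=-\Delta$, and the stable manifold of $w=(2\pi,0)$ at $x=\Delta$. Carry both to $x=0$ by the flow, and call the results $W^u$ and $W^s$. As in \cite{BDL}, a front $w_*$ is \emph{transverse} if $W^u$ and $W^s$ meet transversely at $(w_*(0),w_*'(0))$, that is, if their tangent spaces there span $\R^4$.

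Both equilibria have eigenvalues $\pm1$ and $\pm\sqrt{1-2\alpha}$. For $\alpha\ge1/2$ the two manifolds are curves and cannot be transverse. A transverse front therefore has $\alpha<1/2$, and then both manifolds are two dimensional.

\begin{theorem}\label{t:pers}
Let $\alpha,d,\Delta>0$, and let $w_*$ be a transverse front for $\rho_0$. There are $r,\eta,C>0$ such that, whenever $\|\rho-\rho_0\|_{L^1}<\eta$, problem \eqref{bvp} has exactly one solution $w$ with $\|w-w_*\|_\infty<r$. It satisfies
\[
\|w-w_*\|_\infty+\|w'-w_*'\|_\infty\le C\|\rho-\rho_0\|_{L^1}.
\]
In particular, for all sufficiently small $\delta$, each of $\rho_\delta$ and $\hat\rho_\delta$ has a locally unique smooth front, which is $\mathcal O(\delta)$-close to $w_*$ in $C^1(\R)$.
\end{theorem}

This gives \cite[Theorem 3]{BDL} without its hypotheses on $u'(\pm\Delta)$ and $v'(\pm\Delta)$. We first restate transversality in linear terms, then compare the profiles \eqref{hats} with $\rho_0$, and finally solve an integral equation.

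\subsection{Transversality and the linearised equation}

The matrix $M(x)=D_wf(w_*(x),\rho_0(x))$ is bounded and symmetric. As $|x|\to\infty$ it tends to the positive definite matrix $M_\infty=\diag(1,1-2\alpha)$.

\begin{lemma}\label{l:ker}
If $z''=Mz$ and $z(\pm\infty)=0$, then $z=0$.
\end{lemma}

\begin{proof}
Let $Z^\pm\subset\R^4$ consist of the data $(z(0),z'(0))$ of solutions that tend to zero at $\pm\infty$. For such a solution $z''$, and hence $z'$, also tends to zero at that end. Since $M$ is symmetric, $z_1\cdot z_2'-z_1'\cdot z_2$ is constant for any two solutions. This nondegenerate form on $\R^4$ therefore vanishes on $Z^-$ and on $Z^+$, so $\dim Z^\pm\le2$. By the stable manifold theorem, $Z^-$ and $Z^+$ contain the tangent planes of $W^u$ and $W^s$ respectively, so they equal these planes. Two planes that span $\R^4$ meet only at the origin.
\end{proof}

\subsection{The smooth inhomogeneities}

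\begin{lemma}\label{l:rho}
As $\delta\to0$, both $\rho_\delta-\rho_0$ and $\hat\rho_\delta-\rho_0$ are $\mathcal O(\delta)$ in $L^1$ and $\mathcal O(\sqrt\delta)$ in $L^2$. Moreover
\begin{equation}\label{mu}
\mu=12e^{-2\sqrt2\Delta/\delta}\Big(1+\mathcal O\Big(\frac\Delta\delta e^{-2\sqrt2\Delta/\delta}\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The condition $\rho_\delta(\Delta)=1/2$ reads $b\cosh(\gamma\Delta/\delta)=2A-1$, or $\cosh^2(\gamma\Delta/\delta)=4+3/\mu$. By monotonicity it has exactly one solution $\mu>0$. From $\gamma\ge\sqrt2$ we get $\mu=\mathcal O(e^{-2\sqrt2\Delta/\delta})$, and then $\gamma=\sqrt2+\mathcal O(\mu)$ gives \eqref{mu}.

Put $m=e^{-||x|-\Delta|/\delta}$ and $t=\cosh(\gamma x/\delta)/\cosh(\gamma\Delta/\delta)$. Then $\rho_\delta=A/(1+(2A-1)t)$, with $1<A<\min\{3/2,1+\mu\}$. Also $t\le2m$ for $|x|<\Delta$, and $1/t\le2m$ for $|x|>\Delta$. Hence $|\rho_\delta-\rho_0|\le\mu\rho_0+4m$. Likewise $|\tanh\xi-\sgn\xi|\le2e^{-|\xi|}$ gives $|\hat\rho_\delta-\rho_0|\le2m$. Finally, $\int m^2\le\int m\le4\delta$.
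\end{proof}

\subsection{The integral equation}

\begin{proof}[Proof of Theorem~\ref{t:pers}]
Let $C_0$ be the space of continuous functions $\R\to\R^2$ that vanish at $\pm\infty$, with the supremum norm. Let $\Gamma(x)=\frac12M_\infty^{-1/2}\exp(-|x|M_\infty^{1/2})$. Convolution with $\Gamma$ is bounded from both $C_0$ and $L^1$ into $C_0$. For $h\in C_0+L^1$, the function $\Gamma*h$ is the only solution of $-z''+M_\infty z=h$ in $C_0$. Thus $w_*+z$ is a front for $\rho\in L^1$ if and only if $z\in C_0$ and
\[
\Phi(z,\rho):=z+\Gamma*N(z,\rho)=0,
\]
where
\[
N(z,\rho)=\big[f(w_*+z,0)-f(w_*,0)-M_\infty z\big]+d\big[\rho_0\,g(w_*)-\rho\,g(w_*+z)\big].
\]
All derivatives of $f(\cdot,0)$ and $g$ are bounded. The first bracket is therefore a smooth map $C_0\to C_0$, and the second is a smooth map $C_0\times L^1\to L^1$. So $\Phi:C_0\times L^1\to C_0$ is smooth, $\Phi(0,\rho_0)=0$, and
\[
D_z\Phi(0,\rho_0)z=z+\Gamma*\big((M-M_\infty)z\big).
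\]
For $\|z\|_\infty\le1$, the last term is uniformly Lipschitz and is dominated by the fixed function $|\Gamma|*|M-M_\infty|$, which vanishes at infinity. By the Arzel\`a--Ascoli theorem, $D_z\Phi(0,\rho_0)$ is the identity plus a compact operator. Its kernel consists of the solutions of $z''=Mz$ in $C_0$, and is trivial by Lemma~\ref{l:ker}. By the Fredholm alternative it is invertible.

The implicit function theorem now gives, for $\rho$ near $\rho_0$ in $L^1$, a unique small zero $z(\rho)$ of $\Phi$. It depends smoothly on $\rho$, so $\|z(\rho)\|_\infty=\mathcal O(\|\rho-\rho_0\|_{L^1})$. The two brackets in $N$ are then of the same order in $C_0$ and $L^1$ respectively. Since $z'=-\Gamma'*N$ and $\Gamma'\in L^1\cap L^\infty$, so is $\|z'\|_\infty$. The final assertion follows from Lemma~\ref{l:rho}.
\end{proof}

\section{Discussion}\label{s:disc}

Both proofs treat the inhomogeneity as a point of a Banach space, in which a steep hat is a small perturbation of a piecewise constant one. In Section~\ref{s:pers} this replaces the auxiliary equation for $\rho$, the slow manifolds and Fenichel's theorems. It also makes the shape of the transition layers irrelevant, which gives the extension to general smoothings proposed at the end of \cite{BDL}.

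A persistence theorem for transverse fronts cannot reach the bifurcation point, where transversality fails. Theorem~\ref{t:bif}(b) and Lemma~\ref{l:rho} cover that point. For $d=1$, every $\Delta>0$ and all small $\delta$, the problem with either smooth hat \eqref{hats} has a supercritical pitchfork at some $\alpha=\alpha^*+\mathcal O(\sqrt\delta)$. In particular it has fronts with $v\ne0$, and no transversality assumption is needed to obtain them.

We have not revisited the approximations of the bifurcation locus for large $d$ or large $\Delta$ in \cite[Theorem 1, Cases 2 and 3]{BDL}, on which neither existence theorem depends. Nor have we studied the stability of the fronts in time. The proof of Lemma~\ref{l:K} uses the vanishing of $1-d\rho_0$ on $(-\Delta,\Delta)$. An analogue of \eqref{squares} on that interval would be a natural way to find the direction of the pitchfork for $d\ne1$.

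\end{document}
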